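\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,xspace}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\newtheorem{claim}{Claim}

\newcommand{\Sig}{\ensuremath{\Sigma_2^{\mathrm{P}}}\xspace}
\newcommand{\smti}{\textsc{SMTI-Diverse}\xspace}
\newcommand{\qsat}{\textsc{Not-1-in-3-$\exists\forall$3SAT}\xspace}
\newcommand{\lmax}{\ell_\infty}
\newcommand{\umax}{u_\infty}
\newcommand{\qmax}{q_\infty}
\newcommand{\A}{\mathsf{A}}
\newenvironment{claimproof}
  {\begin{proof}\renewcommand{\qedsymbol}{$\diamond$}}{\end{proof}}

\title{Stable Matchings with Diversity Constraints:\\ The Exact Boundary of NP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

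\begin{abstract}
In \smti, students with overlapping types are assigned to colleges that put a lower and an upper quota on each type, and one asks for a stable matching that respects all quotas. Chen, Ganian and Hamm proved this problem \Sig-complete for four colleges and quotas of at most three.

We show that it is \Sig-complete for two colleges, lower quotas of at most one and upper quotas of at most three, even if all lists are complete and all agents on each side have the same strict preferences. Decreasing any of these three numbers puts the problem in NP. More generally, for every bound on the number of colleges and every set of permitted quota values, we decide whether the problem is trivial, NP-complete or \Sig-complete. We do the same for the stability notions of Aziz et al.\ and of Huang. Finally, we prove W[1]-hardness in the number of types for two colleges, which settles the parameterized case left open by Chen et al.
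\end{abstract}

\section{Introduction}\label{sec:intro}

A college that wants a diverse intake can group its applicants into \emph{types} and bound, from below and from above, how many students of each type it admits. When a student may have several types, such \emph{quotas} change what it means for a matching to be stable. To take in one good applicant, the college may have to dismiss several worse ones, and it must choose them so that all quotas still hold.

For example, let a college hold three local students $a,b,c$, of whom $a$ and $b$ are musicians. It admits at most three locals and needs at least one musician. Now a better local student $d$ applies, who is not a musician. The college can take $d$ precisely if it dismisses at least one of $a,b,c$ and keeps at least one of $a,b$. Thus an upper quota of three has produced a clause with three literals, and a lower quota has produced a clause of the opposite sign.

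Chen, Ganian and Hamm~\cite{CGH} discovered that this effect takes the problem \smti, which asks for a feasible and stable matching, beyond NP. Their main theorem~\cite[Theorem~1]{CGH} states that it is \Sig-complete even if there are no ties, a feasible matching exists, the number of colleges is $m=4$, and the largest upper quota is $\umax=3$. The largest lower quota in their construction is $\lmax=3$. They also showed that the problem is in NP when $\lmax=0$. This leaves open what happens with fewer colleges, with upper quotas of one or two, and with lower quotas of one or two.

We answer these questions completely. Let $\Gamma$ be the set of pairs $(\ell,u)$ that a college may use as the lower and upper quota of a type. The complexity depends on the following three conditions.
\begin{enumerate}
\item[(A)] Some pair in $\Gamma$ has $u\ge3$.
\item[(B)] Some pair in $\Gamma$ has $\ell\ge1$ and $u\ge2$.
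\item[(C)] Some pair in $\Gamma$ has $\ell<u$.
\end{enumerate}
Besides stability as defined in~\cite{CGH}, we treat the \emph{d-stability} of Aziz, Gaspers, Sun and Walsh~\cite{AGSW} and the \emph{c-stability} of Huang~\cite{Huang}; Section~\ref{sec:prelim} defines all three. Our contributions are as follows.
\begin{enumerate}
\item[(1)] \smti is \Sig-complete for $m=2$, $\lmax=1$ and $\umax=3$, even with complete and identical preferences on each side. It is in NP if $m=1$, or $\lmax=0$, or $\umax\le2$ (Theorem~\ref{thm:main}).
\item[(2)] For every $\Gamma$, every bound on $m$ and each of the three notions, the complexity is as in Table~\ref{tab:overview} (Theorem~\ref{thm:class}). In particular, c-stability is \Sig-complete for two colleges even if every quota pair is $(0,1)$.
\item[(3)] All three problems are W[1]-hard in the number $t$ of types, even for two colleges, strict preferences and no lower quotas (Theorem~\ref{thm:w1}). This answers the question in~\cite{CGH} about the parameter $m+t$.
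\end{enumerate}

\begin{table}[t]
\centering
\begin{tabular}{llccc}
\toprule
Colleges & Permitted quota pairs $\Gamma$ & stable & d-stable & c-stable\\
\midrule
$m=1$ & all pairs have $\ell=0$ & trivial & trivial & trivial\\
      & some pair has $\ell\ge1$ & NP-c & NP-c & NP-c\\
\midrule
$m\ge2$ & $\Gamma=\{(0,0)\}$ & trivial & trivial & trivial\\
      & $\Gamma\ne\{(0,0)\}$, and (A) or (B) fails & NP-c & NP-c & \Sig-c\\
      & (A) and (B) hold, (C) fails & \Sig-c & NP-c & \Sig-c\\
      & (A), (B) and (C) hold & \Sig-c & \Sig-c & \Sig-c\\
\bottomrule
\end{tabular}
\caption{The complexity of deciding whether a solution exists, for at most $m$ colleges. ``Trivial'' means that every instance has a solution.}
\label{tab:overview}
\end{table}

\subsection{Related Work}

The closest work is~\cite{CGH}. Besides the theorem above, it proves \Sig-completeness for d-stability and c-stability, again with four colleges and quotas up to three, and NP-hardness for $m=4$, $\lmax=0$ and $\umax=2$. We borrow its source problem and its idea of a special student whose entry into a college encodes the inner quantifier. Our encoding of the outer quantifier is different, since it stays within a single college.

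Aziz et al.~\cite{AGSW} showed that feasibility alone is NP-hard for one college. Huang~\cite{Huang} classified his problem by the way in which types intersect: laminar families are tractable, and other patterns are NP-hard. We classify by the quota values instead. The resulting boundary comes from the 2-CNF and Horn cases of Schaefer's dichotomy~\cite{Schaefer}.

Kawase and Iwasaki~\cite{KI} proved \Sig-hardness under upper constraints alone, in a model where hospitals compare sets of doctors by a numerical utility. Boehmer and Heeger~\cite{BH} proved that, with ties, it is W[1]-hard in the number of hospitals to find a stable matching that matches every resident. This is the closest result to Theorem~\ref{thm:w1}, which needs neither ties nor a growing number of colleges. Using an unsolvable submarket as a penalty is a standard device, found in~\cite{CGH,KI,BH}; our version (Lemma~\ref{lem:guard}) needs no additional colleges.

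\section{Preliminaries}\label{sec:prelim}

\paragraph{Students, Colleges and Types.}
An instance has a set $U$ of $n$ students, a set $W$ of $m$ colleges, and $t$ types. We write a type $z$ as the set of students who \emph{hold} it; different types may have the same holders. Each agent $p$ has a weak order $\succeq_p$ on a set $\A(p)$ of acceptable agents of the other side. Acceptability is mutual, and a student prefers any acceptable college to being unmatched. The preferences follow \emph{master lists} if, on each side, all lists are restrictions of one strict order.

Each college $w$ has a capacity $q_w$ and, for each type $z$, a \emph{quota pair} $(\ell_w[z],u_w[z])$ of integers with $0\le\ell_w[z]\le u_w[z]$. The largest lower quota, upper quota and capacity are $\lmax$, $\umax$ and $\qmax$. In our reductions all capacities equal the number of students unless we say otherwise.

\paragraph{Feasibility and Three Notions of Stability.}
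A set $S\subseteq\A(w)$ is \emph{feasible} for $w$ if $|S|\le q_w$ and $\ell_w[z]\le|S\cap z|\le u_w[z]$ for all types $z$. A matching $M$ assigns each student $p$ to at most one acceptable college $M(p)$. It is feasible if the set $M(w)$ of students at $w$ is feasible for $w$, for all $w$.

A student $p\in\A(w)\setminus S$ \emph{can enter} $S$ with \emph{witness} $R\subseteq S$ if $w$ strictly prefers $p$ to every member of $R$ and $(S\setminus R)\cup\{p\}$ is feasible for $w$. She cannot enter if, for some type $z$ that she holds, $S$ contains $u_w[z]$ holders of $z$ who all rank above her. We then say that they \emph{keep her out}. For strict preferences, $S'$ \emph{dominates} $S$ if $|S'|\ge|S|$ and, for each $i\le|S|$, the $i$th best student of $S'$ is at least as good for $w$ as the $i$th best student of $S$.

Let $M$ be a feasible matching.
\begin{itemize}
\item A pair $\{p,w\}$ is \emph{blocking} if $p$ strictly prefers $w$ to her assignment and can enter $M(w)$. If no pair is blocking, $M$ is \emph{stable}~\cite{CGH}.
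\item A blocking pair $\{p,w\}$ is \emph{d-blocking} if $p$ is unmatched or her college remains feasible without her. If no pair is d-blocking, $M$ is \emph{d-stable}~\cite{AGSW}.
\item A \emph{blocking coalition} is a college $w$ together with a feasible set $S'\ne M(w)$ that dominates $M(w)$, where every student in $S'\setminus M(w)$ prefers $w$ to her assignment. If there is none, $M$ is \emph{c-stable}~\cite{Huang}. This notion is used only for strict preferences.
\end{itemize}
A \emph{swap} is a d-blocking pair that has a witness of size at most one.

\begin{observation}\label{obs:notions}
A matching that admits a swap is stable in none of the three senses. A stable matching is d-stable. If $\lmax=0$ and there are no ties, a stable matching is also c-stable.
\end{observation}

\begin{proof}
Performing a swap gives the college a dominating set, which proves the first statement. The second holds by definition. For the third, let $(w,S')$ be a blocking coalition and let $p$ be the best student in $S'\setminus M(w)$. The members of $S'$ above $p$ all lie in $M(w)$, and by domination they are all the members of $M(w)$ above $p$. Together with $p$ they form a subset of $S'$, which is feasible because $\lmax=0$. Hence $\{p,w\}$ is blocking.
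\end{proof}

\paragraph{The Problems.}
A \emph{solution} is a feasible matching that is stable in the sense under discussion. For the first notion, deciding whether a solution exists is \smti; for the third, it is Huang's \textsc{Classified Stable Matching}. All three problems lie in \Sig, since one can guess a matching and then quantify universally over witnesses or coalitions. A \emph{$\Gamma$-instance} is one whose quota pairs all belong to $\Gamma$. We treat this as a promise on the input, so $\Gamma$ may be infinite.

Our \Sig-hardness proofs start from the following problem. A \emph{1-in-3 assignment} is one that makes exactly one literal true in every clause.
\begin{quote}
\qsat\\
\textbf{Input:} Disjoint variable sets $X,Y$ and a nonempty set $\phi$ of clauses, each consisting of three literals over distinct variables. Every variable occurs in $\phi$.\\
\textbf{Question:} Is there a \emph{good} assignment of $X$, that is, one that does not extend to a 1-in-3 assignment of $X\cup Y$?
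\end{quote}
This problem is \Sig-hard~\cite{CGH}. Indeed, it is \Sig-hard to decide whether some assignment of $X$ has no extension satisfying a given 3CNF formula~\cite{Stockmeyer,Wrathall}. Replace each clause $a\vee b\vee c$ by $\{\bar a,y_1,y_2\}$, $\{b,y_2,y_3\}$ and $\{\bar c,y_3,y_4\}$, with four new variables in $Y$. These three clauses can be 1-in-3 satisfied exactly when $a\vee b\vee c$ is true.

\section{How Little Diversity is Hard?}\label{sec:hard}

\subsection{The Classification and Two Gadgets}

\begin{theorem}\label{thm:main}
\smti is \Sig-complete for $m=2$, $\lmax=1$ and $\umax=3$. This holds even if a feasible matching exists, all capacities equal $n$, and the preferences are complete and follow master lists. The problem is in \textnormal{NP} if $m=1$, or $\lmax=0$, or $\umax\le2$.
\end{theorem}

\begin{theorem}\label{thm:class}
Let $\Gamma$ be a nonempty set of quota pairs and let $m\in\{1,2,\dots\}\cup\{\infty\}$. For each of the three notions, deciding whether a $\Gamma$-instance with at most $m$ colleges has a solution has the complexity given in Table~\ref{tab:overview}. All hardness results hold without ties, and the \Sig-hardness results hold even if a feasible matching exists. For \smti, \Sig-hardness also holds with master lists.
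\end{theorem}

This section proves the hardness statements, and Section~\ref{sec:algo} proves the upper bounds.

Our first gadget reduces the number of sets $\Gamma$ to be considered. Say that $(\ell,u)$ \emph{covers} the quota pair $(\ell',u')$ if $\ell'\le\ell$ and $u'-\ell'\le u-\ell$. This relation is transitive and implies $u'\le u$. We use the following cases.
\begin{itemize}
\item Every pair covers $(0,0)$. A pair with $\ell\ge1$ covers $(1,1)$, and a pair with $\ell<u$ covers $(0,1)$.
\item A pair as in (A) covers $(\lambda,3)$ for $\lambda=\min\{\ell,3\}$. If $\lambda\le2$, it also covers $(\lambda',2)$ for $\lambda'=\max\{\lambda-1,0\}$.
\item A pair as in (B) covers $(\mu,2)$ for $\mu=\min\{\ell,2\}$.
\end{itemize}

\begin{lemma}\label{lem:pad}
Let $\Gamma_0$ be a finite set of quota pairs, each covered by a pair in $\Gamma$. Every $\Gamma_0$-instance $I$ can be turned in polynomial time into a $\Gamma$-instance $I'$ with the same colleges such that, for each of the three notions, $I$ has a solution if and only if $I'$ does. The transformation preserves the absence of ties, master lists, and the existence of a feasible matching.
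\end{lemma}

\begin{proof}
We add new students, called \emph{fillers}, each acceptable to just one college. Let $F_w$ be the set of fillers of $w$.

Replace each type $z$ by two copies $z^-$ and $z^+$. Suppose that $w$ has the pair $(\ell',u')$ for $z$, and let $(\ell,u)\in\Gamma$ cover it. Give $w$ the pair $(\ell,u)$ for both copies. Add to $F_w$ exactly $\ell-\ell'$ fillers holding only $z^-$ and $u-u'$ fillers holding only $z^+$. Let $S$ be a set of old students with $c$ holders of $z$. Then $S\cup F_w$ meets the quotas of the two copies if and only if
\[
\ell'\le c\le \ell'+(u-\ell)\qquad\text{and}\qquad u'-(u-\ell)\le c\le u'.
\]
Since $u'-\ell'\le u-\ell$, this is equivalent to $\ell'\le c\le u'$.

If $\Gamma$ contains a pair $(\ell^*,u^*)$ with $\ell^*\ge1$, we do one more step for each filler $f$ created so far. Introduce a new type, held by $f$, with the pair $(\ell^*,u^*)$ at every college. Then add fillers holding only this type until every college has exactly $\ell^*$ fillers that hold it.

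Finally, put $F_w$ at the top of the list of $w$ in any strict order, and increase $q_w$ by $|F_w|$. Now $S$ is feasible for $w$ in $I$ if and only if $S\cup F_w$ is feasible for $w$ in $I'$.

Every solution $M$ of $I'$ matches all fillers. If the additional step was taken, feasibility alone forces this. Otherwise all lower quotas are zero and each filler has a single type. Suppose that $f\in F_w$ is unmatched. If her type is at its upper quota in $M(w)$, then $M(w)$ contains an old holder of that type, whom $f$ can replace. If it is not and $w$ is full, then $f$ can replace any old student in $M(w)$, and there is one. In the remaining case $f$ can simply be added. Each case gives a swap, a contradiction.

Now consider a feasible matching that matches all fillers. No filler wants to move, and no filler can belong to a witness for an old student. Moreover, every set dominating $M(w)$ contains $F_w$. Thus deleting the fillers preserves blocking pairs, d-blocking pairs and blocking coalitions in both directions.
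\end{proof}

The second gadget forces a chosen student into a chosen college. Take an instance with two colleges $v,w$ and a student $g$ with $\A(g)=\{v\}$. To \emph{guard} $g$, add five students $r_1,\dots,r_5$ and the six types
\[
\{r_1,r_2\},\quad\{r_2,r_3\},\quad\{r_3,r_4\},\quad\{r_4,r_5\},\quad\{r_5,r_1\},\quad\{g,r_2\},
\]
each with the pair $(0,1)$ at both colleges. The new students are appended to the lists of the colleges as follows.
\begin{center}
\begin{tabular}{ll|ll|ll}
\toprule
Student & List & Student & List & College & List\\
\midrule
$r_1$ & $w\succ v$ & $r_2$ & $v$ & $v$ & $\cdots\succ r_1\succ r_2\succ r_3$\\
$r_3$ & $v\succ w$ & $r_4,r_5$ & $w$ & $w$ & $\cdots\succ r_3\succ r_4\succ r_5\succ r_1$\\
\bottomrule
\end{tabular}
\end{center}
The gadget is in \emph{standard position} if $g,r_3\in M(v)$, $r_1,r_4\in M(w)$, and $r_2,r_5$ are unmatched.

\begin{lemma}\label{lem:guard}
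Let $g$ be guarded and let $M$ be feasible. If $g\notin M(v)$, then $M$ admits a swap. If the gadget is in standard position, then none of $g,r_1,\dots,r_5$ is in a blocking pair.
\end{lemma}

\begin{proof}
In standard position, $g$ keeps out $r_2$, and $r_4$ keeps out $r_5$. The other four students have their first choices.

Suppose that $g\notin M(v)$ and that there is no swap. On each college's list, each $r_i$ shares a type with at most one student below her, and her types have lower quota zero. So whenever she prefers a college to her assignment, it must hold a student above her who shares a type with her. At $v$ there is no such student for $r_1$, only $r_1$ for $r_2$, and only $r_2$ for $r_3$. At $w$ there is none for $r_3$, only $r_3$ for $r_4$, only $r_4$ for $r_5$, and only $r_5$ for $r_1$. In particular, $r_1$ and $r_3$ are matched.

If $r_3\in M(v)$, then $r_2$ is unmatched, so $r_1\in M(v)$, and hence $r_5\in M(w)$. Then $r_4$ is unmatched, so $r_3\in M(w)$, a contradiction. If $r_3\in M(w)$, then $r_2\in M(v)$, so $r_1\in M(w)$. Then $r_5$ is unmatched, so $r_4\in M(w)$, which violates the quota of $\{r_3,r_4\}$.
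\end{proof}

\subsection{The Case of Blocking Pairs}

The next lemma encodes both quantifiers in one college. A second college is needed only to exclude the special student $d$ from the first.

\begin{lemma}\label{lem:core}
Fix $\lambda\in\{0,1,2,3\}$ and $\mu\in\{1,2\}$, and let $\lambda'=\max\{\lambda-1,0\}$. From an instance of \qsat one can construct in polynomial time a set $U_0$ of students, each holding at least one type, a student $d\in U_0$, and a college $v$ with a strict list over $U_0$, such that the following hold.
\begin{enumerate}
\item[(i)] College $v$ uses only the pairs $(1,1)$, $(\mu,2)$, $(\lambda,3)$ and, if $\lambda\le2$, the pair $(\lambda',2)$.
\item[(ii)] Some feasible set for $v$ does not contain $d$.
\item[(iii)] There is a good assignment if and only if $v$ has a feasible set that does not contain $d$ and that no student can enter.
\end{enumerate}
\end{lemma}

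\begin{proof}
The idea is that $v$ holds all literals, and that the literals dismissed in favor of $d$ are the true ones. The assignment of $X$ is stored in pairs of students, so that no single entry can change it.

\paragraph{The students and the preference list.}
Besides $d$, there is a \emph{literal student} $a$ for each literal $a$ over $X\cup Y$. For each literal $a$ over $X$ there are two \emph{selectors} $s_a,s'_a$ and a \emph{slack student} $h_a$. College $v$ ranks
\[
\text{selectors}\ \succ\ d\ \succ\ \text{literal students}\ \succ\ \text{slack students},
\]
in any strict order within each group.

\paragraph{The types and quotas.}
These are listed in the following table.
\begin{center}
\begin{tabular}{lllc}
\toprule
Name & Holders & For each & Pair\\
\midrule
selector & $\{s_x,s_{\bar x}\}$, $\{s_x,s'_{\bar x}\}$, $\{s'_x,s_{\bar x}\}$ & $x\in X$ & $(1,1)$\\
variable & $\{x,\bar x,d\}$ & $x\in X\cup Y$ & $(\mu,2)$\\
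retention (if $\mu=1$) & $\{x,\bar x\}$ & $x\in X\cup Y$ & $(1,2)$\\
link & $\{a,s_a,h_a,d\}$ & literal $a$ over $X$ & $(\mu,2)$\\
clause & $C\cup\{d\}$ & $C\in\phi$ & $(\lambda,3)$\\
exclusion (if $\lambda\le2$) & $\{\bar a,\bar b,d\}$ & $C\in\phi$, distinct $a,b\in C$ & $(\lambda',2)$\\
\bottomrule
\end{tabular}
\end{center}
This gives (i). For an assignment $\sigma$ of $X$, let $S_\sigma$ consist of all literal students, the selectors $s_a,s'_a$ with $\sigma(a)=1$, and the slack students $h_a$ with $\sigma(a)=0$. The set $S_\sigma$ meets every upper quota with equality. It is therefore feasible, which gives (ii). Statement (iii) follows from the next two claims.

\begin{claim}
The feasible sets that avoid $d$ and that no student other than $d$ can enter are exactly the sets $S_\sigma$.
\end{claim}

\begin{claimproof}
By the selector types, every feasible set contains, for each $x\in X$, one of the pairs $\{s_x,s'_x\}$ and $\{s_{\bar x},s'_{\bar x}\}$, and no member of the other pair. So a selector can never enter a feasible set. A slack student $h_a\notin S_\sigma$ is kept out by $a$ and $s_a$. Hence no student other than $d$ can enter $S_\sigma$.

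Conversely, let $S$ be a set as in the claim, and let $\sigma$ be the assignment given by its selectors. Suppose that a literal student $a$ is missing from $S$. For each type of $a$ other than her link type, the number of holders different from $d$ equals the upper quota, so adding $a$ violates none of these types. If $a$ is a literal over $X$ and $s_a,h_a\in S$, then $a$ can enter with witness $\{h_a\}$. Otherwise she can enter with the empty witness. Thus $S$ contains all literal students. If $\sigma(a)=1$, then $h_a\notin S$ by the link type. If $\sigma(a)=0$, then $h_a\in S$, since she could otherwise enter with the empty witness. Hence $S=S_\sigma$.
\end{claimproof}

\begin{claim}
Student $d$ can enter $S_\sigma$ if and only if $\sigma$ extends to a 1-in-3 assignment.
\end{claim}

\begin{claimproof}
For the ``only if'' part, let $R$ be a witness; it contains no selector. By the upper quota of the variable type, $R$ contains at least one of $x,\bar x$ for each variable $x$. It does not contain both, by the lower quota of the variable type if $\mu=2$, and of the retention type if $\mu=1$. So there is an assignment $\rho$ whose true literals are those in $R$.

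If $\sigma(a)=1$, then $s_a$ and $d$ exhaust the upper quota of the link type of $a$, so $a\in R$. Thus $\rho$ extends $\sigma$. By the upper quota of its clause type, each clause has a true literal. If $\lambda=3$, the lower quota allows no second one. If $\lambda\le2$, the exclusion type of $a,b\in C$ forces $\bar a\in R$ or $\bar b\in R$, so again there is no second one.

For the ``if'' part, let $\rho$ be a 1-in-3 extension of $\sigma$. Let $R$ consist of the true literals and all slack students in $S_\sigma$. In $(S_\sigma\setminus R)\cup\{d\}$, each selector or retention type has one holder, each variable type has two, and each clause type has three. The link type of $a$ has the two holders $s_a,d$ if $\sigma(a)=1$, and the two holders $a,d$ otherwise. Each exclusion type has one or two holders, and $\lambda'\le1$. So $R$ is a witness.
\end{claimproof}
This completes the proof of the lemma.
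\end{proof}

\begin{proposition}\label{prop:stable}
If $\Gamma$ satisfies \textnormal{(A)} and \textnormal{(B)}, then \smti is \Sig-hard on $\Gamma$-instances with two colleges, master lists and a feasible matching.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:core} with the values $\lambda$ and $\mu$ given by (A) and (B). Add a college $w$ with $\A(w)=\{d\}$, and let $d$ prefer $v$ to $w$. College $w$ has the pair $(1,1)$ for each type held by $d$, and $(0,0)$ for all other types.

The only feasible set for $w$ is $\{d\}$. So the feasible matchings correspond to the feasible sets for $v$ that avoid $d$, and $w$ is in no blocking pair. Every student outside $M(v)$ prefers $v$ to her assignment. By Lemma~\ref{lem:core}, a feasible matching exists, and a solution exists if and only if there is a good assignment. All pairs used are covered by pairs in $\Gamma$, so Lemma~\ref{lem:pad} finishes the proof.
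\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, hardness]
Use the construction just given with $\lambda=0$ and $\mu=1$, without applying Lemma~\ref{lem:pad}. Add the type $\{d\}$, with the pair $(0,1)$ at $v$ and $(1,1)$ at $w$. Give every student the list $v\succ w$, and give $w$ the list of $v$.

A feasible set for $w$ contains $d$. Every other student holds a type that is either shared with $d$ or has upper quota zero at $w$. Hence $\{d\}$ is still the only feasible set for $w$, and the previous argument applies unchanged. The instance has $m=2$, $\lmax=1$ and $\umax=3$.
\end{proof}

For d-stability, a student who is needed by her college cannot leave it. We therefore exclude $d$ from $v$ by means of Lemma~\ref{lem:guard}.

\begin{proposition}\label{prop:dstable}
If $\Gamma$ satisfies \textnormal{(A)}, \textnormal{(B)} and \textnormal{(C)}, then it is \Sig-hard to decide whether a $\Gamma$-instance has a d-stable solution, even with two colleges, no ties and a feasible matching.
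\end{proposition}

\begin{proof}
Start again from Lemma~\ref{lem:core}, where the students of $U_0$ accept only $v$. Add a college $w$ with the pair $(0,0)$ for all existing types. Append a student $g$ to the list of $v$, add the type $\{d,g\}$ with the pair $(0,1)$ at both colleges, and guard $g$. A feasible matching exists by Lemma~\ref{lem:core}(ii).

If there is a good assignment, take a set $S$ as in Lemma~\ref{lem:core}(iii). Assign it to $v$ and put the gadget in standard position. A student of $U_0$ who could enter $M(v)$ with witness $R$ could also enter $S$ with witness $R\cap U_0$. Together with Lemma~\ref{lem:guard}, this shows that $M$ is stable, and hence d-stable.

Conversely, let $M$ be d-stable. Then $g\in M(v)$ by Lemma~\ref{lem:guard}, so $S=M(v)\cap U_0$ avoids $d$. Suppose that some $p\in U_0$ can enter $S$ with witness $R$. Then she can enter $M(v)$, with witness $R$ if $p\ne d$ and with witness $R\cup\{g\}$ if $p=d$. As she is unmatched, this gives a d-blocking pair. Hence nobody can enter $S$, and there is a good assignment. Lemma~\ref{lem:pad} applies because (C) provides a pair that covers $(0,1)$.
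\end{proof}

\subsection{The Case of Blocking Coalitions}

Coalitions can do more than one-for-one exchanges even without lower quotas. For example, let $d\succ g\succ o\succ e$, with the types $\{d,g\}$, $\{d,e\}$, $\{o,g\}$ and all pairs $(0,1)$. No swap improves $\{g,e\}$, but $\{d,o\}$ dominates it. The next reduction builds on this example. Its clause blocks come from the usual reduction from satisfiability to independent sets~\cite{Karp}.

\begin{proposition}\label{prop:cstable}
For every nonempty $\Gamma\ne\{(0,0)\}$, it is \Sig-hard to decide whether a $\Gamma$-instance has a c-stable solution, even with two colleges and a feasible matching.
\end{proposition}

\begin{proof}
Some pair in $\Gamma$ covers $(\kappa,1)$ with $\kappa\in\{0,1\}$. By Lemma~\ref{lem:pad} we may use the pairs $(\kappa,1)$ and $(0,0)$. We reduce from \qsat.

\paragraph{The students and the preference list.}
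The list of college $v$ is the concatenation of the following \emph{blocks}, whose students form the set $U_0$:
\begin{itemize}
\item one block $d\succ g$;
\item for each $y\in Y$, a block $y\succ\bar y\succ e_y$;
\item for each $x\in X$, two blocks $s_x\succ s_{\bar x}$ and $\bar x\succ e_{\bar x}\succ x\succ e_x$;
\item for each clause $C=\{a,b,c\}$, a block $o_{C,a}\succ o_{C,b}\succ o_{C,c}\succ e_C$.
\end{itemize}
We call the students named $e$ \emph{defaults} and those named $o$ \emph{occurrences}.

\paragraph{The types and quotas.}
College $v$ has the pair $(\kappa,1)$ for each of the following types:
\begin{enumerate}
\item[(T1)] every block;
\item[(T2)] $\{d,e_y\}$ for $y\in Y$, $\{d,e_x,e_{\bar x}\}$ for $x\in X$, and $\{d,e_C\}$ for $C\in\phi$;
\item[(T3)] $\{a,e_a,s_{\bar a}\}$ for each literal $a$ over $X$;
\item[(T4)] $\{g,\bar a,o_{C,a}\}$ and $\{g,a\}\cup\{o_{C,b}:b\in C\setminus\{a\}\}$ for each $C\in\phi$ and $a\in C$.
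\end{enumerate}
Note that $g$ shares a type with $d$, with every literal and with every occurrence. For an assignment $\sigma$ of $X$ and a 1-in-3 assignment $\rho$ of $X\cup Y$, put
\begin{align*}
S_\sigma&=\{g\}\cup\{e_y:y\in Y\}\cup\{e_C:C\in\phi\}\cup\{s_a,e_a:\sigma(a)=1\},\\
T_\rho&=\{d\}\cup\{a:\rho(a)=1\}\cup\{o_{C,a}:\rho(a)=1\}\cup\{s_a:a\text{ is over }X,\ \rho(a)=1\}.
\end{align*}
Going through (T1)--(T4) shows that each of these sets contains exactly one holder of every type. Both are therefore feasible.

\begin{claim}\label{cl:dom}
A feasible set other than $S_\sigma$ dominates $S_\sigma$ if and only if $\sigma$ is not good.
\end{claim}

\begin{claimproof}
If $\rho$ is a 1-in-3 extension of $\sigma$, then $T_\rho$ is at least as good as $S_\sigma$ in each block, so it dominates $S_\sigma$.

Conversely, let a feasible set $S'\ne S_\sigma$ dominate $S_\sigma$. By (T1) and $|S'|\ge|S_\sigma|$, it has exactly one student in each block, and this student is at least as good as that of $S_\sigma$. Let $x\in X$. If $\sigma(x)=1$, then $s_x\in S'$, so (T3) excludes $\bar x$ and $e_{\bar x}$. If $\sigma(x)=0$, then $S'$ contains $\bar x$ or $e_{\bar x}$, so (T3) excludes $s_x$. In both cases $S'$ contains $s_a$ and one of $a,e_a$, where $a$ is the literal of $x$ with $\sigma(a)=1$.

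If $g\in S'$, then $S'$ contains no literal and no occurrence, so $S'=S_\sigma$. Hence $d\in S'$, and (T2) excludes all defaults. The literals in $S'$ thus define an assignment $\rho$ that extends $\sigma$. For each clause $C$, the set $S'$ contains some $o_{C,a}$. By (T4), $\bar a\notin S'$ and $b\notin S'$ for all $b\in C\setminus\{a\}$. So $a$ is the only true literal of $C$.
\end{claimproof}

\paragraph{The second college for $\kappa=1$.}
Add a college $w$ that accepts only $d$, with the pair $(1,1)$ for the types of $d$ and $(0,0)$ for all others. Let $d$ prefer $v$ to $w$, and let all other students accept only $v$. A feasible matching has $M(w)=\{d\}$, and so $g\in M(v)$ by (T1). Then $M(v)$ contains no literal and no occurrence, and (T1) and (T3) give $M(v)=S_\sigma$ for some $\sigma$. Every $\sigma$ arises in this way. All students outside $M(v)$ prefer $v$ to their assignments, and $w$ has only one feasible set. By Claim~\ref{cl:dom}, $M$ is c-stable if and only if $\sigma$ is good.

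\paragraph{The second college for $\kappa=0$.}
Let all students of $U_0$ accept only $v$. Add a college $w$ with the pair $(0,1)$ for every type, and guard $g$. The empty matching is feasible.

Let $\sigma$ be good. Assign $S_\sigma$ to $v$ and put the gadget in standard position. Students $r_1$ and $r_3$ have their first choices, so neither moves in a coalition. The only feasible subset of $\{r_1,r_4,r_5\}$ with at least two members is $M(w)$, so $w$ is in no blocking coalition. Suppose that $(v,S')$ is one, and regard $\{r_2,r_3\}$ as one more block. As before, $S'$ has exactly one student in each block, and so $S'\cap U_0$ dominates $S_\sigma$. By Claim~\ref{cl:dom} it equals $S_\sigma$. Then $g$ excludes $r_2$, and $S'=M(v)$, a contradiction.

Conversely, let $M$ be c-stable. By Lemma~\ref{lem:guard} we have $g\in M(v)$, so $M(v)$ contains neither $d$ nor a literal nor an occurrence. Each of $s_x,e_x$ shares a type with each of $s_{\bar x},e_{\bar x}$. Hence $M(v)\cap U_0\subseteq S_\sigma$ for some $\sigma$. Equality holds, since a missing student could be added. If $\sigma$ had a 1-in-3 extension $\rho$, then replacing $S_\sigma$ by $T_\rho$ in $M(v)$ would give a blocking coalition. So $\sigma$ is good.
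\end{proof}

\subsection{The Case without Lower Quotas}

\begin{proposition}\label{prop:np}
It is \textnormal{NP}-hard to decide whether a stable (or d-stable) solution exists, even with two colleges, no ties, and all quota pairs equal to $(0,1)$.
\end{proposition}

\begin{proof}
Given a 3CNF formula, create a student for each literal, a student for each clause, and a student $g$. Positive literals have the list $v\succ w$, negative literals have $w\succ v$, and all others accept only $v$. The colleges rank
\[
v\colon\ \text{negative literals}\succ\text{positive literals}\succ\text{clauses}\succ g,
\qquad
w\colon\ \text{positive literals}\succ\text{negative literals}.
\]
The types are $\{x,\bar x\}$ for each variable $x$, and $\{C,g\}$ and $\{C,a\}$ for each clause $C$ and $a\in C$. Finally, guard $g$.

Given a satisfying assignment, send the true literals to $v$ and the false ones to $w$, and put the gadget in standard position. A literal who does not get her first choice is kept out of it by her negation. Each clause is kept out by one of its true literals. By Lemma~\ref{lem:guard}, the matching is stable.

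Conversely, a d-stable matching has $g\in M(v)$, so all clauses are unmatched. Every clause has a literal in $M(v)$, as it could otherwise replace $g$. Since $M(v)$ contains no two complementary literals, the formula is satisfiable.
\end{proof}

\section{Algorithmic Results}\label{sec:algo}

\subsection{Checking Stability under Small Quotas}

\begin{proposition}\label{prop:check}
If $\Gamma$ violates \textnormal{(A)} or \textnormal{(B)}, then stability and d-stability of a feasible matching in a $\Gamma$-instance can be checked in polynomial time, even with ties.
\end{proposition}

\begin{proof}
The extra condition for d-blocking does not depend on the witness and is easy to test. So it suffices to decide whether a student $p$ can enter a feasible set $S$ of a college $w$.

Suppose that (A) fails, so that all upper quotas are at most two. Introduce a Boolean variable for each member of $S$, saying that she belongs to the witness $R$. Set it to false unless $w$ strictly prefers $p$ to her. Since $S$ is feasible, each type has at most two holders in $S$. The quotas of this type on $(S\setminus R)\cup\{p\}$ are thus a condition on at most two variables, which can be written in 2-CNF. The capacity is no constraint if $|S|<q_w$. Otherwise it says that $R\ne\emptyset$, and we try each variable in turn as one that is set to true. This leaves at most $n$ instances of 2SAT, each solvable in linear time~\cite{APT}.

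Suppose that (B) fails, so that each pair is $(1,1)$ or has $\ell=0$. Call a member of $S$ \emph{fixed} if $w$ does not strictly prefer $p$ to her, or if she holds a type with the pair $(1,1)$ that $p$ does not hold. No witness contains a fixed student. Let $R^*$ be the set of all other members of $S$. The set $(S\setminus R^*)\cup\{p\}$ meets all lower quotas, and enlarging a witness cannot violate an upper quota or the capacity. Hence a witness exists if and only if $R^*$ is one.
\end{proof}

\subsection{One College, and Exact Quotas}

Let $\operatorname{rk}_w(p)$ be the number of students whom $w$ ranks strictly below $p$, and put
\[
\Phi_w(S)=\sum_{p\in S}(n+1)^{\operatorname{rk}_w(p)}.
\]
This value increases when a student enters $S$. For strict preferences it also increases when $S$ is replaced by a different set that dominates it.

\begin{proposition}\label{prop:feas}
Consider an instance that has a feasible matching.
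\begin{enumerate}
\item[(i)] If $m=1$, then it has a solution for each of the three notions.
\item[(ii)] If every quota pair has $\ell=u$, then it has a d-stable solution.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i), take a feasible set that maximizes $\Phi_w$.

For (ii), call a student \emph{typed} if she holds some type, and \emph{untyped} otherwise. Removing the untyped students from a feasible matching leaves it feasible. Among the feasible matchings of typed students, let $M^+$ maximize $\sum_w\Phi_w(M^+(w))$. Fill the remaining seats with a matching $M^0$ of the untyped students that is stable in the classical sense. It is obtained by breaking ties and running the Gale--Shapley algorithm~\cite{GS}.

Suppose that $\{p,w\}$ is d-blocking for $M^+\cup M^0$ with witness $R$. As all quotas are exact, $R$ and $\{p\}$ contain equally many holders of each type. If $p$ is untyped, then so is every member of $R$, and $\{p,w\}$ blocks $M^0$. If $p$ is typed, then she is unmatched, since her college would otherwise become infeasible without her. Moreover, $R$ contains a typed student. Replacing the typed members of $R$ by $p$ keeps $M^+$ feasible and increases the sum. Both cases are contradictions.
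\end{proof}

\subsection{Completing the Classification}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Let $m=1$. By Proposition~\ref{prop:feas}(i), each of the three problems is equivalent to feasibility and is thus in NP. If all lower quotas are zero, the empty matching is feasible. Otherwise some pair in $\Gamma$ covers $(1,1)$. With students as sets and types as elements, feasibility under the pair $(1,1)$ is the NP-hard \textsc{Exact Cover} problem~\cite{Karp} (compare~\cite{AGSW}). Lemma~\ref{lem:pad} transfers this hardness to $\Gamma$.

Let $m\ge2$. If $\Gamma=\{(0,0)\}$, then no typed student can be admitted anywhere. A classical stable matching of the untyped students is a solution for all three notions, by Observation~\ref{obs:notions}.

Now let $\Gamma\ne\{(0,0)\}$. The \Sig-complete entries are Propositions~\ref{prop:stable}, \ref{prop:dstable} and~\ref{prop:cstable}. The other entries are in NP by Proposition~\ref{prop:check} if (A) or (B) fails, and by Proposition~\ref{prop:feas}(ii) for d-stability if (C) fails. They are NP-hard by the case $m=1$ if some pair has $\ell\ge1$. If no pair has $\ell\ge1$, then some pair covers $(0,1)$, and we apply Proposition~\ref{prop:np} and Lemma~\ref{lem:pad}.
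\end{proof}

The containment statements of Theorem~\ref{thm:main} are special cases, since $\umax\le2$ violates (A) and $\lmax=0$ violates (B). Chen et al.~\cite{CGH} observed that \smti is in NP when $t$ or $\qmax$ is constant. Together with Theorem~\ref{thm:main}, this decides membership in NP for every combination of these five measures, unless $\mathrm{NP}=\Sig$.

\begin{corollary}
Fix upper bounds, finite or infinite, on $m$, $\lmax$, $\umax$, $t$ and $\qmax$. If they are at least $2$, $1$, $3$, $\infty$ and $\infty$, respectively, then \smti is \Sig-complete. Otherwise it is in \textnormal{NP}.
\end{corollary}

\section{Conclusion}

Two colleges, upper quotas of three and lower quotas of one are exactly what is needed to make \smti \Sig-complete. The two related notions have different boundaries: d-stability also needs a quota that is not exact, while c-stability is \Sig-complete under any nontrivial quota.

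Our classification allows types to intersect arbitrarily. It would be interesting to combine it with restrictions on their intersections, as in~\cite{Huang}. We have also not determined the boundary between P and NP-completeness for all small values of $t$ and $\qmax$.

\appendix
\section{The Parameterized Complexity of Few Colleges and Types}

Chen et al.~\cite{CGH} solved \smti in polynomial time for constant $m+t$ and left open whether it is fixed-parameter tractable for this parameter. It is not, unless $\mathrm{FPT}=\mathrm{W}[1]$.

\begin{theorem}\label{thm:w1}
For each of the three notions, deciding whether a solution exists is \textnormal{W[1]}-hard with respect to $t$, even if $m=2$, $\lmax=0$ and there are no ties.
\end{theorem}

\begin{proof}
We reduce from \textsc{Multicolored Clique}, which is W[1]-hard with respect to $k$~\cite{FHRV}. We are given a graph with vertex set $\{1,\dots,\nu\}=V_1\uplus\dots\uplus V_k$ and ask for a clique with one vertex in each class. We may assume that $k\ge2$ and that any two classes are joined by an edge. The idea is to express this as a question about prefixes of lattice walks, and to let stability select the prefixes.

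\paragraph{The walks.}
Let $D=\{0\}\cup\{(i,j):1\le i,j\le k,\ i\ne j\}$, and let $\mathbf e_c$ for $c\in D$ be the unit vectors of $\mathbb Z^D$. For each $i$, and for each $i<j$, respectively, form the point sets
\[
\Bigl\{\alpha\sum_{j\ne i}\mathbf e_{(i,j)}:\alpha\in V_i\Bigr\}
\quad\text{and}\quad
\bigl\{-\alpha\mathbf e_{(i,j)}-\beta\mathbf e_{(j,i)}:\alpha\in V_i,\ \beta\in V_j,\ \alpha\beta\text{ is an edge}\bigr\}.
\]
Call these sets $K_1,\dots,K_J$, where $J=k+\binom k2$. The clique exists if and only if one can choose a point from each set so that the sum is zero.

For each $K_i$, build a walk of polynomial length with steps $\pm\mathbf e_c$ that starts in $K_i$ and visits all of its points. To go from one point to the next, take the step $\mathbf e_0$, adjust the other coordinates, and take the step $-\mathbf e_0$. Coordinate $0$ is then zero at the points of $K_i$ and one everywhere else on the walk.

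Let $b$ be the negative of the sum of the starting points, and let $L$ be the total number of steps. By appending pairs of steps $\mathbf e_0,-\mathbf e_0$, we may assume that $L\ge|b_c|$ for all $c$ and $L\ge1$. The clique exists if and only if one can choose a possibly empty prefix of each walk so that all chosen steps sum to $b$. Here coordinate $0$ forces the $i$th prefix to end in $K_i$.

\paragraph{The students and the preference lists.}
For $1\le i\le J$, let $P_i$ contain one student for each step of the $i$th walk, ordered along the walk. Let $P_0$ be an ordered set of $L$ further students. For $0\le i\le J$, put $n_i=|P_i|$ and add a set $Q_i$ of $n_i$ students. Thus $\sum_i n_i=2L$. Write $P=\bigcup_iP_i$ and $Q=\bigcup_iQ_i$.

Students in $P$ have the list $w\succ v$, and students in $Q$ have $v\succ w$. Two more students $h$ and $g$ accept only $v$. The colleges rank
\[
v\colon\ P\succ Q\succ h\succ g,\qquad w\colon\ Q\succ P.
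\]
Within each $P_i$, college $w$ prefers later students to earlier ones. All remaining comparisons are strict and arbitrary. We guard $g$.

\paragraph{The types and quotas.}
There is a type $z_c$ for each $c\in D\cup\{*\}$. A step $\mathbf e_c$ holds only $z_c$ among these types, a step $-\mathbf e_c$ holds all of them except $z_c$, and the students in $P_0$ hold all of them. Nobody else holds any of them. For every $S\subseteq P\cup Q$ and $c\in D$,
\begin{equation}\label{eq:sum}
\text{coordinate $c$ of the sum of the steps in $S$ equals }|S\cap z_c|-|S\cap z_*|.
\end{equation}
Put $\gamma_*=L$ and $\gamma_c=L+b_c$ for $c\in D$, so that $0\le\gamma_c\le2L$. All lower quotas are zero. Apart from the types of the guard, the types and their upper quotas are as follows.
\begin{center}
\begin{tabular}{lccccc}
\toprule
Type & $P_i\cup Q_i$ & $z_c$ & $(P\cup Q)\setminus z_c$ & $P\cup Q\cup\{h\}$ & $\{h,g\}$\\
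\midrule
at $v$ & $n_i$ & $\gamma_c$ & $2L-\gamma_c$ & $2L$ & $1$\\
at $w$ & $n_i$ & $n$ & $n$ & $n$ & $1$\\
\bottomrule
\end{tabular}
\end{center}
The instance has polynomial size and $t=O(k^2)$.

\paragraph{Correctness.}
Suppose that there are prefixes with sum $b$, and that they contain $f$ steps of the form $-\mathbf e_c$. Choose also the first $L-f$ students of $P_0$. Let $j_i$ be the number of students chosen from $P_i$. Assign to $v$ the chosen students and, for each $i$, the $n_i-j_i$ students of $Q_i$ whom $v$ likes best. Assign the rest of $P\cup Q$ to $w$, and put the gadget in standard position.

Each college receives $n_i$ students of $P_i\cup Q_i$. College $v$ receives $L$ holders of $z_*$ and hence, by~\eqref{eq:sum}, $\gamma_c$ holders of each $z_c$. So the matching is feasible. A student of $P_i$ at $v$ is kept out of $w$, and a student of $Q_i$ at $w$ is kept out of $v$, by $n_i$ holders of $P_i\cup Q_i$. Student $h$ is kept out by the $2L$ students of $P\cup Q$ at $v$. By Lemma~\ref{lem:guard} the matching is stable, and by Observation~\ref{obs:notions} it is a solution for all three notions.

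Conversely, let $M$ be a solution for any of the three notions, so that it admits no swap. Then $g\in M(v)$ and $h$ is unmatched. Since $h$ cannot replace $g$, the set $S=M(v)\cap(P\cup Q)$ has $2L$ members. The upper quotas now give $|S\cap(P_i\cup Q_i)|=n_i$ for all $i$ and $|S\cap z_c|=\gamma_c$ for all $c$. By~\eqref{eq:sum}, the steps in $S$ sum to $b$.

The other $n_i$ students of $P_i\cup Q_i$ are all at $w$, since an unmatched one could be added to $M(w)$. If a student of $P_i$ at $v$ came later than a student of $P_i$ at $w$, she could replace the latter, which would be a swap. Hence each $S\cap P_i$ is a prefix, and the clique exists.
\end{proof}

\end{document}
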